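\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\M}{\bar{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
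\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\pagestyle{plain}

\title{Orienting the evaluation map for rational curves on a del Pezzo surface by Noether's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass, Levine, Solomon and Wickelgren proved that the evaluation map on the moduli space of genus zero stable maps to a del Pezzo surface is orientable away from a subset of codimension two in its target. We give a short proof, under weaker hypotheses, which treats characteristic zero and mixed characteristic together. It has two steps. A dimension count shows that only birational, unobstructed maps from conics need to be considered. A computation with determinants of cohomology then exhibits a square root of the relative canonical bundle; the required parity comes from Noether's formula. The singularities of the image curves play no role.
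\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g\colon X\to Y$ be a morphism of smooth schemes over some base, with relative canonical bundle $\omega_g=(\det T_X)^{-1}\otimes g^*\det T_Y$. An \emph{orientation} of $g$ consists of a line bundle $\sL$ and an isomorphism $\sL^{\otimes 2}\cong\omega_g$. Thus $g$ admits an orientation exactly when $\omega_g$ is divisible by $2$ in $\Pic(X)$.

Let $S$ be a del Pezzo surface over a field $k$, that is, a smooth, projective, geometrically connected surface with $-K_S$ ample. Fix $D\in\Pic(S)$ and put
\[
d_S=K_S\cdot K_S,\qquad d=-K_S\cdot D,\qquad n=d-1.
\]
We always assume $d\ge1$. Write $\M_{0,n}(S,D)$ for the stack of stable maps $(f\colon C\to S,p_1,\dots,p_n)$ of genus zero with $f_*[C]$ in the class $D$, and
\[
\ev\colon \M_{0,n}(S,D)\to S^n
\]
for evaluation at the marked points. The purpose of this paper is to give a simple proof of the orientation theorems for $\ev$ due to Kass, Levine, Solomon and Wickelgren \cite[Theorems 1.1 and 1.2]{KLSW}. We begin with characteristic zero.

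\begin{hyp}\label{hyp}
The degree $d_S$ is at least $2$. If $d=2$, then $d_S\ge3$ and $D\cdot D\ne-4$.
\end{hyp}

\begin{theorem}\label{thm:char0}
Let $k$ have characteristic zero and let $(S,D)$ satisfy Hypothesis~\ref{hyp}. There is a closed subset $A\subset S^n$ of codimension $\ge2$ such that $\M_{0,n}(S,D)\setminus\ev^{-1}(A)$ is a smooth $k$-scheme and
\[
\ev\colon\M_{0,n}(S,D)\setminus\ev^{-1}(A)\to S^n\setminus A
\]
admits an orientation.
\end{theorem}

In positive characteristic the statement concerns a lift. Let $\Lambda$ be a complete discrete valuation ring with residue field $k$ and fraction field of characteristic zero. Let $\tilde S$ be a smooth projective $\Lambda$-scheme with closed fiber $S$, and let $\tilde D\in\Pic(\tilde S)$ restrict to $D$. Such lifts exist because $H^2(S,T_S)=H^2(S,\sO_S)=0$; see \cite[Exp.~III, \S7]{SGA1}. The generic fiber is again a del Pezzo surface, and it has the same numbers $d_S$, $d$ and $D\cdot D$.

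\begin{theorem}\label{thm:charp}
Let $k$ have characteristic other than $2$ or $3$, let $(S,D)$ satisfy Hypothesis~\ref{hyp}, and let $(\tilde S,\tilde D)$ be any lift as above. There is a closed subset $\tilde A\subset\tilde S^n$ of codimension $\ge2$ such that $\M_{0,n}(\tilde S,\tilde D)\setminus\ev^{-1}(\tilde A)$ is a smooth $\Lambda$-scheme and
\[
\ev\colon\M_{0,n}(\tilde S,\tilde D)\setminus\ev^{-1}(\tilde A)\to\tilde S^n\setminus\tilde A
\]
admits an orientation.
\end{theorem}

The sets $A$ and $\tilde A$ are constructed in Proposition~\ref{prop:good}, and the orientations in Theorem~\ref{thm:orient}. Symmetrized and twisted evaluation maps are oriented in Corollary~\ref{cor:twist}.

In \cite{KLSW} the class $D$ is effective and is not an $m$-fold multiple of a $-1$-curve with $m>1$, and one requires $d_S\ge4$, or $d_S=3$ and $d\ne6$, or $d_S=2$ and $d\ge7$. These conditions imply Hypothesis~\ref{hyp}. Indeed, when $d_S\ge3$ and $d=2$, an effective divisor is geometrically a smooth conic or a sum of two lines in the anticanonical embedding, and it has square $-4$ only if it is twice a line. So Theorems~\ref{thm:char0} and~\ref{thm:charp} contain the theorems of \cite{KLSW}. They also cover $d_S=3$, $d=6$ and $d_S=2$, $3\le d\le6$, and they dispense with the assumption on unramified maps made there for $d_S=2$ in positive characteristic.

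The proof in \cite{KLSW} identifies $\omega_\ev$ with the divisor of cuspidal curves, and then identifies that divisor, up to twice the divisor of tacnodal curves, with the discriminant of the scheme of double points. It rests on a classification of the singularities occurring in codimension one, on local computations at cusps, at tacnodes and along the boundary, and on a separate treatment of positive characteristic. An earlier study of the same degenerations is due to Levine \cite{Levine}. The resulting \emph{double point orientation} is used in \cite{degree} to define quadratically enriched curve counts. What we prove is the existence of an orientation, which is the assertion of \cite[Theorems 1.1 and 1.2]{KLSW}. We do not compare our orientation with the double point orientation, and we do not reprove the intermediate results on ramification \cite[Theorems 1.3 and 1.4]{KLSW}.

Our method is to compute $\omega_\ev$ directly. Canonical classes of spaces of genus zero stable maps were computed with rational coefficients by Pandharipande \cite{Pand} for projective space, and modulo torsion by de Jong and Starr \cite{dJS} for general targets. To decide divisibility by $2$ one must work in the Picard group itself, and we do so with the determinant of cohomology \cite{KM,Deligne}.

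The steps are as follows. Let $M$ be the complement of $\ev^{-1}(A)$, with universal curve $\pi\colon\sC\to M$ and universal map $f\colon\sC\to S$, and write $\lambda=\det R\pi_*$, using additive notation. The dimension count in Section~\ref{sec:curves} shows that we may take all maps in $M$ to be birational and unobstructed, with at most two components and with evenly distributed marked points. Deformation theory and duality then give
\[
\omega_\ev=\lambda(\tau)+\lambda(f^*\omega_S)-\lambda(f^*T_S),
\]
where $\tau$ is the class of the tangent complex of $\pi$. The first term is even because $\sC$ is a conic bundle. The other two together have the parity of $\lambda(f^*(T_S\oplus\omega_S))$. Now $T_S\oplus\omega_S$ has trivial determinant, and we show that this forces $\lambda(f^*(T_S\oplus\omega_S))$ to be divisible by the integer $K_S^2-c_2(S)$. By Noether's formula, this integer is $2d_S-12$, which is even.

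The last point has a precedent in real geometry. Solomon \cite{Solomon} orients evaluation maps using a $\mathrm{Pin}^-$ structure on the real locus, which exists on a surface by the Wu relation $w_2+w_1^2=0$. Noether's formula takes the place of that relation here.

\section{Rational curves through almost general points}\label{sec:curves}

We prove both theorems at once. From now on, $B$ is the spectrum of a field of characteristic zero or of a ring $\Lambda$ as in Theorem~\ref{thm:charp}. We drop the tildes, so $S\to B$ is smooth and projective, its fibers are del Pezzo surfaces, and $D\in\Pic(S)$ satisfies Hypothesis~\ref{hyp}. Products, tangent bundles and canonical bundles are taken over $B$. By \cite[Theorem 2.8]{AO}, the stack $\M_{0,n}(S,D)$ is proper over $B$ and has a projective coarse moduli space.

\subsection{Families of rational curves}

In this subsection $S$ denotes a geometric fiber, defined over an algebraically closed field $k$. A nonconstant map $\nu\colon\PP^1\to S$ is \emph{free} if $\nu^*T_S$ is globally generated. A family of curves is \emph{dominant} if its members sweep out a dense subset of $S$. We use two published facts.
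\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} In characteristic zero, the generic member of an irreducible dominant family of maps $\PP^1\to S$ is free. This is a consequence of generic smoothness \cite[II.3.10--3.11]{Kollar}.
\item\label{F2} In characteristic $p>3$, for a del Pezzo surface of degree at least $2$, the generic member of a dominant irreducible component of the space $M_{0,0}(S)$ of stable maps with domain $\PP^1$ is free \cite[Theorem 1.2]{BLRT}.
\end{enumerate}
Fact \ref{F2} is needed only for Theorem~\ref{thm:charp}. For that theorem, \cite{KLSW} relies on the stronger result \cite[Theorem 1.5]{BLRT}.

Let $\Omega\supset k$ be algebraically closed, and let $\Gamma\subset S_\Omega$ be an integral rational curve with normalization $\nu\colon\PP^1_\Omega\to S_\Omega$. Put $e=-K_S\cdot\Gamma$. Let $V$ be the closure of the point of $M_{0,0}(S)$ determined by $\nu$, and put $t=\dim V$. Then $\Gamma$ is defined over a subfield of $\Omega$ of transcendence degree $t$ over $k$.

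\begin{lemma}\label{lem:curves}
With this notation, the following hold.
\begin{enumerate}
\item\label{it:dim} $t\le e-1$.
\item\label{it:free} If $t>0$, and either $t=e-1$ or $k$ has characteristic zero, then $\nu$ is free.
\item\label{it:line} If $e=1$, then $\Gamma$ is a $-1$-curve and $H^1(\PP^1,\nu^*T_S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:dim} and \ref{it:free} we may assume $t>0$. A birational map from $\PP^1$ is determined up to isomorphism by its image. So $V$ is dominant, and so is any irreducible component $W$ of $M_{0,0}(S)$ containing $V$. The generic member of $W$ is free by \ref{F1} or \ref{F2}. A free map is unobstructed, so $\dim W=e-1$. This proves \ref{it:dim}. If $t=e-1$, then $V=W$ and $\nu$ is free. In characteristic zero, apply \ref{F1} to $V$.

If $e=1$, the Hodge index theorem gives $d_S\,\Gamma^2\le1$, so $\Gamma^2\le0$. By adjunction $\Gamma^2=2p_a(\Gamma)-1$, so $\Gamma$ is a $-1$-curve. Then $\nu^*T_S$ is an extension of $\sO(-1)$ by $\sO(2)$, which gives \ref{it:line}.
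\end{proof}

\subsection{The good locus}

We return to the base $B$.

\begin{definition}\label{def:good}
Let $(f\colon C\to S,p_1,\dots,p_n)$ be a geometric point of $\M_{0,n}(S,D)$, and put $P=p_1+\dots+p_n$. The point is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $C$ has at most two components, and $f$ is finite and birational onto its image;
\item\label{G2} $H^0(C,f^*\omega_S(P))=H^1(C,f^*\omega_S(P))=0$;
\item\label{G3} $H^1(C,f^*T_S)=0$.
\end{enumerate}
\end{definition}

A finite map $f$ is birational onto its image exactly when the cokernel of $\sO_S\to f_*\sO_C$ has finite support, and in a family of finite maps this cokernel commutes with base change. Hence all three conditions are open, by semicontinuity. Define $A\subset S^n$ to be the union of the pairwise diagonals and the image under $\ev$ of the locus of points that are not good. It is closed, since $\ev$ is proper.

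The next proposition is a condensed form of the dimension count in \cite[Section 3]{KLSW}. Condition \ref{G2} appears for $\PP^2$ in \cite[Section 1]{Levine}.

\begin{proposition}\label{prop:good}
The set $A$ has codimension $\ge2$ in $S^n$, and
\[
M:=\M_{0,n}(S,D)\setminus\ev^{-1}(A)
\]
is a smooth quasi-projective $B$-scheme.
\end{proposition}

\begin{proof}
The diagonals have codimension $2$. So, for the first assertion, it suffices to show that a geometric point $(f\colon C\to S_\Omega,p_1,\dots,p_n)$ lying over a point of $S^n$ of codimension $\le1$ is good. Let $k$ be the algebraic closure in $\Omega$ of the residue field of the corresponding point of $B$. The points $y_i=f(p_i)$ are distinct, and their coordinates generate an extension of $k$ of transcendence degree $2n-c$ with $c\le1$. If $k$ has positive characteristic, then we are over the generic point of the closed fiber of $S^n$, so $c=0$.

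Write $f_*[C]=\sum_{j=1}^r m_j\Gamma_j$, where the $\Gamma_j$ are distinct integral rational curves, with invariants $e_j$ and $t_j$ as in Lemma~\ref{lem:curves}. Let $s$ be the number of points $y_i$ that lie on two different $\Gamma_j$. The $\Gamma_j$ are all defined over a field of transcendence degree at most $\sum t_j$ over $k$. Over that field, each $y_i$ has transcendence degree at most $1$, and $s$ of them are algebraic. Thus $2n-c\le\sum t_j+n-s$. Since $n=\sum m_je_j-1$, this says
\begin{equation}\label{eq:count}
(r-1)+s+\sum_j(m_j-1)e_j+\sum_j(e_j-1-t_j)\ \le\ c\ \le\ 1.
\end{equation}
Every term on the left is nonnegative, by Lemma~\ref{lem:curves}\ref{it:dim}.

\emph{Condition \ref{G1}.} If some $m_j>1$, then \eqref{eq:count} forces $r=1$, $m_1=2$ and $e_1=1$. Then $D$ is twice a $-1$-curve, so $d=2$ and $D\cdot D=-4$, contrary to Hypothesis~\ref{hyp}. Hence $C$ has exactly $r\le2$ noncontracted components $C_j$, and $C_j\to\Gamma_j$ is birational. Moreover, by \eqref{eq:count},
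\begin{equation}\label{eq:two}
\text{if } r=2, \text{ then } s=0 \text{ and } t_j=e_j-1 \text{ for } j=1,2.
\end{equation}
Suppose $Z$ is a maximal connected union of contracted components. By stability, the marked points on $Z$ and the points where $Z$ meets the $C_j$ number at least three. But $Z$ carries at most one marked point, since the $y_i$ are distinct, and it meets each $C_j$ at most once, since $C$ has genus zero. So $r=2$, and $Z$ carries a marked point mapping to $\Gamma_1\cap\Gamma_2$. This contradicts $s=0$. Hence no component is contracted.

\emph{Condition \ref{G2}.} The line bundle $f^*\omega_S(P)$ has degree $n-d=-1$, which settles the case $r=1$. Let $r=2$, and let $n_j$ be the number of marked points on $C_j$. The images of these points generate a field of transcendence degree at least $2n_j-1$ and at most $t_j+n_j=e_j-1+n_j$. Thus $n_j\le e_j$, and $f^*\omega_S(P)$ has degree $0$ on one component and $-1$ on the other. It therefore has no nonzero section, and its Euler characteristic is $0$.

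\emph{Condition \ref{G3}.} The case $d=1$ is Lemma~\ref{lem:curves}\ref{it:line}. Suppose $d\ge3$. If $r=1$, then $t_1\ge d-1-c>0$ by \eqref{eq:count}, with $t_1=e_1-1$ when $c=0$. So $f$ is free by Lemma~\ref{lem:curves}\ref{it:free}. If $r=2$, let $x$ be the node and number the components so that $e_2\ge2$. By \eqref{eq:two} and Lemma~\ref{lem:curves}, the map $f|_{C_2}$ is free and $H^1(C_1,f^*T_S)=0$. Both outer terms of
\[
0\to f^*T_S|_{C_2}(-x)\to f^*T_S\to f^*T_S|_{C_1}\to0
\]
then have vanishing $H^1$, so the middle term does too.

Finally, suppose $d=2$. Then $d_S\ge3$, so $-K_S$ is very ample \cite[III.3]{Kollar}, and $f$ embeds $C$ as a smooth conic or as two distinct lines. For a conic, $f^*T_S$ is an extension of $\sO$ by $\sO(2)$. For two lines meeting at $x$, we have $H^1(C_j,f^*T_S)=0$, so $H^1(C,f^*T_S)$ is the cokernel of
\[
H^0(C_1,f^*T_S)\oplus H^0(C_2,f^*T_S)\to T_{S,f(x)}.
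\]
Vector fields on the two lines give their two tangent directions, which are distinct. So the cokernel is zero. This proves the first assertion.

All points of $M$ are good. By \ref{G1}, such a map $f$ is an immersion on a dense open subset of $C$, so its automorphism group scheme is trivial. Hence $M$ is an open subscheme of the projective coarse moduli space. By \ref{G3}, the map $f$ extends along every infinitesimal deformation of the pointed curve $C$. So $M$ is smooth over the stack of pointed nodal curves, which is smooth over $B$.
\end{proof}

\section{Determinants of cohomology}\label{sec:det}

Let $\pi\colon\sC\to M$ be the universal curve, $\omega_\pi$ its dualizing sheaf, $f\colon\sC\to S$ the universal map, and $P\subset\sC$ the divisor of marked points. Working on one connected component at a time, we may assume that the regular scheme $M$ is integral. We write $\Pic(M)$ additively and identify a line bundle on $M$ with its class.

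Every coherent sheaf on $M$ has a determinant line bundle, which is functorial for isomorphisms and additive in exact sequences \cite{KM}. For a proper morphism $p\colon X\to M$ and a coherent sheaf $\sF$ on $X$, put
\[
\lambda(\sF)=\sum_i(-1)^i\det R^ip_*\sF\ \in\ \Pic(M).
\]
This is additive in exact sequences. So $\lambda(\xi\otimes\sF)$ is defined for every $\xi$ in the Grothendieck group $K^0(X)$ of vector bundles. Since $\sC$ has genus zero, $\lambda(\sO_\sC)=0$.

\subsection{Sheaves with finite support}

The following is a version of a standard property of the norm; compare \cite[\S7]{Deligne}.

\begin{lemma}\label{lem:norm}
Let $\sQ$ be a coherent sheaf on $X$ whose support is finite over $M$. If $\xi\in K^0(X)$ has rank zero and trivial determinant, then $\lambda(\xi\otimes\sQ)=0$.
\end{lemma}

\begin{proof}
Replacing $X$ by the subscheme defined by the annihilator of $\sQ$, we may assume $p$ is finite. Write $\xi=[V]-[V']$, where $V$ and $V'$ have the same positive rank, and fix an isomorphism $\theta\colon\det V\to\det V'$. A vector bundle of constant rank on a semilocal scheme is trivial. So $M$ is covered by open sets $U$ for which there is an isomorphism $V\to V'$ over $p^{-1}(U)$ with determinant $\theta$. Each of these induces an isomorphism
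\[
\det p_*(V\otimes\sQ)|_U\to\det p_*(V'\otimes\sQ)|_U.
\]
It suffices to show that these agree on overlaps, and this can be checked at the generic point $\eta$ of $M$. There, two choices differ by an automorphism $g$ of $V_\eta$ of determinant $1$. The sheaf $\sQ_\eta$ has a finite filtration whose quotients are residue fields $\kappa$ of the Artinian scheme $X_\eta$. On $V_\eta\otimes\kappa$, the automorphism $g$ has determinant $1$ over $\kappa$, hence also over the residue field of $\eta$. So $g$ acts on $V_\eta\otimes\sQ_\eta$ with determinant $1$.
\end{proof}

\subsection{The universal curve}

By \ref{G1}, each geometric fiber $C$ of $\pi$ is embedded as a plane conic by $\omega_C^{-1}$, and $H^1(C,\omega_C^{-1})=0$. Therefore $E=\pi_*\omega_\pi^{-1}$ is a vector bundle of rank $3$, and $\sC$ is a relative divisor of degree $2$ in $\PP=\Proj\Sym E$, with $\sO_\PP(1)|_\sC=\omega_\pi^{-1}$. This description is the one used by Edidin and Fulghesu \cite{EF}. The conormal sequence of $\sC\subset\PP$ is a locally free resolution of $\Omega_{\sC/M}$. So $R\sHom(\Omega_{\sC/M},\sO_\sC)$ is represented by a two-term complex of vector bundles, with class
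\[
\tau=[T_{\PP/M}|_\sC]-[\sO_\sC(\sC)]\in K^0(\sC).
\]
This class has rank $1$, and $\det\tau=\omega_\pi^{-1}$ by adjunction. The next lemma is also contained in \cite[Section 5.1]{dJS}.

\begin{lemma}\label{lem:conic}
We have $\lambda(\tau)=2\det E$.
\end{lemma}

\begin{proof}
The Euler sequence restricts to
\[
0\to\sO_\sC\to\pi^*E^\vee\otimes\omega_\pi^{-1}\to T_{\PP/M}|_\sC\to0,
\]
so $\lambda(T_{\PP/M}|_\sC)=\det(E^\vee\otimes E)=0$. Since $\omega_{\PP/M}=\sO_\PP(-3)\otimes\det E$ and $\omega_\pi=\sO_\PP(-1)|_\sC$, adjunction gives $\sO_\PP(\sC)=\sO_\PP(2)\otimes(\det E)^{-1}$. From the sequence $0\to\sO_\PP\to\sO_\PP(\sC)\to\sO_\sC(\sC)\to0$ we obtain
\[
\lambda(\sO_\sC(\sC))=\det\bigl(\Sym^2E\otimes(\det E)^{-1}\bigr)=4\det E-6\det E=-2\det E.\qedhere
\]
\end{proof}

\subsection{The image curve}

The map $F=(f,\pi)\colon\sC\to S\times M$ is finite by \ref{G1}. Define $\sI$ and $\sQ$ by the exact sequence
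\begin{equation}\label{eq:image}
0\to\sI\to\sO_{S\times M}\to F_*\sO_\sC\to\sQ\to0.
\end{equation}
The formation of $\sQ$ commutes with base change, so its support is finite over $M$, again by \ref{G1}.

The scheme $\sC$ is reduced, and each of its components dominates $M$. So $\sI$ is the ideal of a reduced subscheme of pure codimension one in the regular scheme $S\times M$, and is invertible. On the geometric generic fiber of $S\times M\to M$, this subscheme is the divisor $f_*[C]$, because $f$ is birational onto its image. Hence $\sI\otimes\sO(D)$ is trivial on the generic fiber, and can be represented by a divisor that does not dominate $M$. Since $S\times M\to M$ is flat with integral fibers, such a divisor is pulled back from $M$. Thus there is a line bundle $\sH$ on $M$ with
\begin{equation}\label{eq:H}
\sI\cong\sO(-D)\boxtimes\sH^{-1}.
\end{equation}

\begin{lemma}\label{lem:noether}
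We have $\lambda(f^*T_S)+\lambda(f^*\omega_S)=(2d_S-12)\,\sH$.
\end{lemma}

\begin{proof}
The class $w=[T_S]+[\omega_S]-3[\sO_S]\in K^0(S)$ has rank zero and trivial determinant. We also write $w$ for its pullback to $S\times M$. By the projection formula, \eqref{eq:image} and Lemma~\ref{lem:norm},
\[
\lambda(f^*T_S)+\lambda(f^*\omega_S)=\lambda(f^*w)=\lambda(w\otimes F_*\sO_\sC)=\lambda(w)-\lambda(w\otimes\sI).
\]
For a vector bundle $V$ on $S$ and a line bundle $\sL$ on $M$, flat base change gives $\lambda(V\boxtimes\sL)=\chi(V)\,\sL$. Here $\chi$ is the Euler characteristic on a fiber of $S\to B$, and we have used $\Pic(B)=0$. So $\lambda(w)=0$, and $-\lambda(w\otimes\sI)=\chi(w(-D))\,\sH$ by \eqref{eq:H}.

The Chern character of $w$ is concentrated in degree two. By Riemann--Roch on the surface,
\[
\chi(w(-D))=\ch_2(T_S)+\ch_2(\omega_S)=K_S^2-c_2(S).
\]
Noether's formula reads $K_S^2+c_2(S)=12\chi(\sO_S)=12$, so this number is $2d_S-12$.
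\end{proof}

\section{A square root of the relative canonical bundle}

\begin{theorem}\label{thm:orient}
The relative canonical bundle of $\ev\colon M\to S^n\setminus A$ is isomorphic to $\sL^{\otimes2}$, where
\[
\sL=\det\pi_*(\omega_\pi^{-1})\otimes\det R\pi_*(f^*\omega_S)\otimes\sH^{\otimes(6-d_S)}.
\]
\end{theorem}

\begin{proof}
By \ref{G3}, we have $R^1\pi_*f^*T_S=0$. The deformation sequence for stable maps \cite[p.~175]{CK} is therefore
\begin{equation}\label{eq:def}
0\to\sExt^0_\pi(\Omega_{\sC/M}(P),\sO_\sC)\to\pi_*f^*T_S\to T_M\to\sExt^1_\pi(\Omega_{\sC/M}(P),\sO_\sC)\to0,
\end{equation}
and the higher sheaves $\sExt^i_\pi$ vanish. Thus $\det T_M=\lambda(f^*T_S)-\lambda(\tau(-P))$. We also have
\begin{equation}\label{eq:target}
\ev^*T_{S^n}=\pi_*(f^*T_S|_P),
\end{equation}
whose determinant is $\lambda(f^*T_S)-\lambda(f^*T_S(-P))$. Putting $N=[f^*T_S]-\tau$ and subtracting, we find
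\[
-\omega_\ev=\lambda(N(-P)).
\]

The class $N$ has rank $1$ and determinant $L=f^*\omega_S^{-1}\otimes\omega_\pi$. Lemma~\ref{lem:norm}, applied to $\xi=N-[L]$ and $\sQ=\sO_P$, gives $\lambda(\xi(-P))=\lambda(\xi)$. In other words,
\[
\lambda(N(-P))=\lambda(L(-P))+\lambda(N)-\lambda(L).
\]
Relative duality for $\pi$ gives $\lambda(\sF^\vee\otimes\omega_\pi)=\lambda(\sF)$ for every vector bundle $\sF$ on $\sC$. So $\lambda(L)=\lambda(f^*\omega_S)$, and $\lambda(L(-P))=\lambda(f^*\omega_S(P))$, which is zero by \ref{G2}. Consequently,
\begin{align*}
\omega_\ev&=\lambda(\tau)+\lambda(f^*\omega_S)-\lambda(f^*T_S)\\
&=2\det E+2\lambda(f^*\omega_S)+(12-2d_S)\,\sH,
\end{align*}
where the second equality is Lemmas~\ref{lem:conic} and~\ref{lem:noether}.
\end{proof}

Theorems~\ref{thm:char0} and~\ref{thm:charp} are the two cases of Proposition~\ref{prop:good} and Theorem~\ref{thm:orient}, according as $B$ is $\Spec k$ or $\Spec\Lambda$.

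\section{Symmetrizing and twisting}

The ordering of the marked points was not needed in the computation, so the variants of $\ev$ considered in \cite[Sections 7--9]{KLSW} can be oriented as well. The symmetric group $\mfS_n$ preserves $U=S^n\setminus A$, and acts freely on it because $A$ contains the diagonals. It therefore acts freely on $M$, and we obtain a morphism of smooth quasi-projective $B$-schemes
\[
\ev_\mfS\colon M/\mfS_n\to U/\mfS_n.
\]

Let $\sigma$ be a finite \'etale $B$-scheme of degree $n$, and let $T\to B$ be the associated $\mfS_n$-torsor. For a quasi-projective $B$-scheme $X$ with an action of $\mfS_n$, put $X_\sigma=(X\times T)/\mfS_n$. Then $U_\sigma$ is an open subscheme of $(S^n)_\sigma=\Res_{\sigma/B}S_\sigma'$, where $S'_\sigma=S\times\sigma$, and its complement has codimension $\ge2$. Twisting $\ev$ gives $\ev_\sigma\colon M_\sigma\to U_\sigma$.

\begin{corollary}\label{cor:twist}
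The maps $\ev_\mfS$ and $\ev_\sigma$ admit orientations.
\end{corollary}

\begin{proof}
The curve $\sC$, the map $f$ and the divisor $P$ descend to $M/\mfS_n$, over which $P$ is finite \'etale of degree $n$. Conditions \ref{G1}--\ref{G3} still hold on geometric fibers. The sequence \eqref{eq:def} and the identification \eqref{eq:target} are canonical, hence equivariant, so they also descend. Section~\ref{sec:det} and the proof of Theorem~\ref{thm:orient} use nothing more, so they apply to $\ev_\mfS$. Finally, $\ev_\sigma$ is the base change of $\ev_\mfS$ along the \'etale map $U_\sigma\to U/\mfS_n$, and the orientation pulls back.
\end{proof}

\end{document}
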